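\documentclass[a4paper]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Sym}{Sym}

\title[Higher dimensional Thompson groups]{A short proof of the Lawson--Vdovina theorem on higher dimensional Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lawson and Vdovina associated a group with each aperiodic higher rank graph having one vertex and finite alphabets.
They showed that it is a countable group of homeomorphisms of the Cantor space, that it is the topological full group of a Boolean \'etale groupoid, and that its commutator subgroup is simple.
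Their proof passes through Boolean inverse monoids and non-commutative Stone duality, and obtains simplicity from a theorem of Matui.
We prove the whole result from the definitions.
Simplicity follows from one short observation about $3$-cycles: every subgroup containing the commutator subgroup has only abelian proper quotients.
The same argument also proves Matui's theorem.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

In this paper, we give a short and self-contained proof of the main theorem of Lawson and Vdovina \cite{LV}.
The theorem concerns a group $\mathscr{G}(S)$ built from a $k$-monoid $S$, that is, from a higher rank graph with a single vertex.
Free monoids give the Higman--Thompson groups $G_{n,1}$, and direct products of free monoids of rank two give Brin's groups $nV$ \cite{Brin}.

Here is what we prove; the terms are explained in later sections.
It includes \cite[Theorem~1.1]{LV}, where every alphabet is required to have at least two letters.

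\begin{theorem}\label{them:one}
Let $S$ be an aperiodic $k$-monoid whose alphabets are finite and non-empty, at least one of them having two or more letters.
\begin{enumerate}
\item The space $S^{\infty}$ is a Cantor space and $\mathscr{G}(S)$ is a countable group of self-homeomorphisms of it.
\item The group $\mathscr{G}(S)$ is isomorphic to the group defined in \cite{LV} by means of right ideals.
\item The group $\mathscr{G}(S)$ is the topological full group of the Kumjian--Pask groupoid of $S$, which is a Hausdorff, second-countable, Boolean \'etale groupoid.
\item The commutator subgroup of $\mathscr{G}(S)$ is simple and non-abelian. It is contained in every non-trivial subgroup of $\mathscr{G}(S)$ that it normalizes.
\end{enumerate}
\end{theorem}

In \cite{LV}, the group is realized as the group of units of a Boolean inverse monoid and then, by duality, as a topological full group.
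Part (4) is deduced from Matui's theorem on purely infinite minimal groupoids \cite[Theorem~4.16]{Matui}.
Higher rank graphs with several vertices are treated in \cite{LSV, Yang}.
We take as our definition the description by prefix replacements that is reached in \cite[Section~8]{LV}.
Parts (1)--(3) then follow by passing to longer prefixes, and no inverse semigroup theory is needed.

The substance of the theorem is part (4).
Other proofs and extensions of Matui's theorem are due to Gal and Gismatullin \cite{GG}, Le Boudec \cite{LB}, Bleak, Elliott and Hyde \cite{BEH}, and Garrido and Reid \cite{GR}.
The closest to ours is \cite[Section~2]{GR}, which has two stages.
First, the commutator subgroup $G'$ is shown to be the least non-trivial normal subgroup of $G$.
Then the dynamical hypotheses are transferred from $G$ to $G'$, the subgroups of $G'$ with small support are shown to be non-abelian, and these are used to find a least non-trivial normal subgroup of $G'$.

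Our proof has no second stage.
We split an element into two factors, each trivial on part of a prescribed open set, and we do so using a $3$-cycle rather than the customary transposition.
Since $3$-cycles lie in $G'$, the splitting is available in every group $H$ with $G' \leq H \leq G$.
Since the open set is prescribed, we can split twice, the second time inside the set produced by the first.
This shows directly that every proper quotient of $H$ is abelian.
The case $H = G$ then says that $G'$ is perfect, and the case $H = G'$ says that it is simple.

The ingredients are not new.
Making two elements commute by displacing the support of one of them goes back to Higman \cite{Higman}, Anderson \cite{Anderson} and Epstein \cite{Epstein}.
Factorizations into elements of small support are used in \cite{Ling, Matui, BEH, GR}, and $3$-cycles are used to produce elements of $G'$ in \cite[Section~3]{Matui} and \cite{Nek}.
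Our contribution is the way they are combined, which we have not found elsewhere.

There are seven more sections.
Section~2 fixes our conventions.
Section~3 constructs the space $S^{\infty}$, and Section~4 defines the group and completes the proof of part (1).
Parts (2) and (3) are proved in Sections~5 and 6, respectively.
Part (4) is proved in Section~7, which can be read straight after Section~4.
Section~8 comments on the scope of the argument.
No result from the literature on these groups or groupoids is used in proving Theorem~\ref{them:one}.

\section{Terminology and notation}

We collect here the general notions that we need.

Maps are composed from right to left, and $H'$ is the commutator subgroup of a group $H$.
A map is {\em trivial on} a set if it fixes each point of that set.
Two permutations that are trivial outside disjoint sets commute.
If a homeomorphism $g$ of a Hausdorff space is not trivial on an open set $W$, then $W$ has a non-empty open subset $W_{0}$ with $gW_{0} \cap W_{0} = \varnothing$.

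A topological groupoid is {\em \'etale} if its domain map is a local homeomorphism.
It is {\em Boolean} if, in addition, its space of identities is compact and Hausdorff with a basis of clopen sets.
A {\em bisection} is a subset that both the domain map and the range map send bijectively onto the space of identities.
The compact-open bisections, multiplied as subsets, form the {\em topological full group}.

The set $\mathbb{N}^{k}$, where $k \geq 1$, is ordered componentwise, with join $\vee$ and meet $\wedge$.
Its standard generators are $\mathbf{e}_{1}, \ldots, \mathbf{e}_{k}$, and $\mathbf{1}$ is their sum.

\section{$k$-monoids and their Boolean spaces}

In this section, we describe the space on which our group acts.
The facts are known \cite{KP, LV}, and we prove the few that we use.\\

\noindent
{\bf Definition.} A {\em $k$-monoid} is a monoid $S$ with a homomorphism $d \colon S \rightarrow \mathbb{N}^{k}$ such that, whenever $d(s) = \bm + \bn$, there is exactly one factorization $s = ab$ with $d(a) = \bm$ and $d(b) = \bn$.
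We call $d(s)$ the {\em size} of $s$ and put $C_{\bm} = d^{-1}(\bm)$.
The {\em alphabets} are the sets $C_{\mathbf{e}_{1}}, \ldots, C_{\mathbf{e}_{k}}$.\\

From now on, the alphabets of $S$ are as in Theorem~\ref{them:one}.
Uniqueness of factorizations shows that $S$ is cancellative, that $C_{\mathbf{0}} = \{1\}$, and that multiplication is a bijection $C_{\bm} \times C_{\bn} \rightarrow C_{\bm + \bn}$.
Hence each $C_{\bm}$ is finite and non-empty, $S$ is countable, and $|C_{\mathbf{1}}| \geq 2$.

Call $a$ a {\em prefix} of $s$ if $s \in aS$.
An element $s$ has exactly one prefix of each size $\bm \leq d(s)$. This gives:
\begin{itemize}
\item[(P)] If $a$ and $b$ are prefixes of the same element and $d(a) \leq d(b)$, then $a$ is a prefix of $b$.
\end{itemize}

\medskip
\noindent
{\bf Definition.} A {\em tiling} is a family $x = (x_{\bm})_{\bm \in \mathbb{N}^{k}}$ with $x_{\bm} \in C_{\bm}$ such that $x_{\bm}$ is a prefix of $x_{\bn}$ whenever $\bm \leq \bn$.
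The elements $x_{\bm}$ are its {\em corners}.
The set of tilings is $S^{\infty}$, which we abbreviate to $X$.\\

For $\bm \leq \bn$, define $x(\bm,\bn)$ by $x_{\bn} = x_{\bm}\,x(\bm,\bn)$.
This identifies our tilings with the $k$-tilings of \cite{LV}.
Taking prefixes gives:
\begin{itemize}
\item[(T)] If each of $s_{1}, s_{2}, \ldots$ is a prefix of the next, and every $\bm$ lies below some $d(s_{j})$, then exactly one tiling has all the $s_{j}$ as corners.
\end{itemize}
For $a \in S$, let $ax$ be the tiling that has all the elements $ax_{\bm}$ as corners.
For $\bp \in \mathbb{N}^{k}$, define the {\em shift} $\sigma^{\bp}$ by $\sigma^{\bp}(x)_{\bm} = x(\bp, \bp + \bm)$.
Comparing corners gives
$$1x = x, \quad (ab)x = a(bx), \quad x = x_{\bp}\,\sigma^{\bp}(x), \quad \sigma^{d(a)}(ax) = x, \quad \sigma^{\bp}\sigma^{\bq} = \sigma^{\bp + \bq}.$$
Thus $x \mapsto ax$ is injective, and its image $aX$ is the set of tilings having $a$ as a corner.
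We call $aX$ a {\em cylinder} and give $X$ the topology generated by the cylinders.

\begin{lemma}\label{lem:cantor}
The space $X$ is a Cantor space, and the cylinders are a basis of clopen sets.
Each map $x \mapsto ax$ is a homeomorphism of $X$ onto $aX$.
Each non-empty open set contains any given finite number of pairwise disjoint cylinders.
\end{lemma}
\begin{proof}
By (T), sending $x$ to the sequence $x(\mathbf{0},\mathbf{1}), x(\mathbf{1}, 2 \cdot \mathbf{1}), \ldots$ is a bijection from $X$ to $C_{\mathbf{1}}^{\mathbb{N}}$.
It takes the cylinders $aX$ with $d(a) \in \mathbb{N}\mathbf{1}$ to the usual basic sets of this Cantor space.
Every cylinder is a finite union of these, because $aX$ is the disjoint union of the cylinders $asX$, $s \in C_{\bm}$, for any $\bm$.
This proves the first assertion and, since $|C_{j\mathbf{1}}| \geq 2^{j}$, the third.
The sets $x_{\bm}X$ are a neighbourhood basis at $x$, and their images $ax_{\bm}X$ are a neighbourhood basis at $ax$.
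This proves the second.
\end{proof}

\noindent
{\bf Definition.} A tiling $w$ is {\em aperiodic} if the tilings $\sigma^{\bm}(w)$, $\bm \in \mathbb{N}^{k}$, are pairwise distinct.
The monoid $S$ is {\em aperiodic} if it has such a tiling.

\begin{remark}
{\em In \cite{LV}, the requirement is that no $\sigma^{\bq}(w)$ has a non-zero period $\bp \in \mathbb{Z}^{k}$.
Here $z$ has period $\bp$ if $z(\bm + \bp, \bn + \bp) = z(\bm,\bn)$ whenever both sides are defined.
Put $\bp^{+} = \bp \vee \mathbf{0}$ and $\bp^{-} = (-\bp) \vee \mathbf{0}$.
Then $\sigma^{\bq}(w)$ has period $\bp$ exactly when $\sigma^{\bq + \bp^{+}}(w) = \sigma^{\bq + \bp^{-}}(w)$.
Every pair $\bm \neq \bn$ arises as such a pair of exponents, with $\bq = \bm \wedge \bn$ and $\bp = \bm - \bn$.
So the two definitions agree.}
\end{remark}

Aperiodicity enters only through the next lemma.

\begin{lemma}\label{lem:faithful}
Let $S$ be aperiodic. If $ax = bx$ for all $x \in X$, then $a = b$.
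\end{lemma}
\begin{proof}
Let $w$ be aperiodic.
Applying $\sigma^{d(a) + d(b)}$ to $aw = bw$ gives $\sigma^{d(b)}(w) = \sigma^{d(a)}(w)$.
So $d(a) = d(b)$, and $a$ and $b$ are the same corner of $aw$.
\end{proof}

\section{The group $\mathscr{G}(S)$}

We now define the group and prove part (1) of Theorem~\ref{them:one}.

Write $ab^{-1}$ for the homeomorphism $bX \rightarrow aX$ given by $bx \mapsto ax$.
Let $f$ be a map from an open subset of $X$ to $X$.
A {\em chart} for $f$ at $y$ is a pair $(a,b)$ such that $y \in bX$ and $f$ extends $ab^{-1}$.
We call $f$ {\em locally basic} if it has a chart at every point of its domain.

If $(a,b)$ is a chart at $y = bx$, then so is each {\em refinement} $(ax_{\bm}, bx_{\bm})$.
By refining, we can make $b$ any sufficiently large corner of $y$, or make $a$ any sufficiently large corner of $f(y)$.

\begin{lemma}\label{lem:closure}
Locally basic maps are continuous and open.
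They are closed under restriction to open sets, unions with disjoint domains, and composition.
The inverse of an injective one is locally basic.
\end{lemma}
\begin{proof}
Let $(a,b)$ be a chart for $f$ at $y$, and let $(a',b')$ be a chart for $f'$ at $f(y)$.
Both $a$ and $b'$ are corners of $f(y)$, so after refining we have $a = b'$.
Then $(a',b)$ is a chart for $f'f$ at $y$.
If $f$ is injective, then $(b,a)$ is a chart for $f^{-1}$ at $f(y)$.
The other assertions follow from Lemma~\ref{lem:cantor}, by refining where necessary.
\end{proof}

\begin{center}
\fbox{\begin{minipage}{24em}
{\bf Definition.} $\mathscr{G}(S)$ is the set of locally basic bijections from $X$ to itself.
\end{minipage}}
\end{center}

\begin{proposition}\label{prop:group}
For each $g \in \mathscr{G}(S)$, there are $\bm \in \mathbb{N}^{k}$ and a function $\theta \colon C_{\bm} \rightarrow S$ such that $g(bx) = \theta(b)x$ for all $b \in C_{\bm}$ and $x \in X$.
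The set $\mathscr{G}(S)$ is a countable group of self-homeomorphisms of $X$.
\end{proposition}
\begin{proof}
By compactness, finitely many charts for $g$ cover $X$.
Choose $\bm$ above the sizes of their second entries, and refine.
There are only countably many pairs $(\bm,\theta)$, and the rest is Lemma~\ref{lem:closure}.
\end{proof}

\section{The group $\mathscr{G}(S)$ in terms of right ideals}

In this section, we check that our group is the one defined in \cite[Section~6]{LV}, which we first recall.

A right ideal of $S$ is {\em essential} if it meets $sS$ for every $s \in S$.
A {\em morphism} of right ideals is a map $\theta$ satisfying $\theta(rs) = \theta(r)s$.
Let $\mathsf{R}(S)^{e}$ be the set of bijective morphisms between essential, finitely generated right ideals, composed as partial bijections.
Write $\theta \approx \psi$ if $\theta$ and $\psi$ have a common restriction in $\mathsf{R}(S)^{e}$; this is the minimum group congruence.
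The group of \cite{LV} is $\mathsf{R}(S)^{e}/{\approx}$.

\begin{lemma}\label{lem:ideals}
Let $R$ and $R_{1}$ be finitely generated right ideals.
\begin{enumerate}
\item $R \cap R_{1}$ is finitely generated.
\item $R$ is essential if and only if every tiling has a corner in $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (P), the right ideal $aS \cap bS$ is generated by its finitely many elements of size $d(a) \vee d(b)$, and $R \cap R_{1}$ is a finite union of such ideals.

(2) If the tiling $sx$ has a corner in $R$, then its large corners lie in $R \cap sS$.
Conversely, let $R$ be essential, let $x \in X$, and choose $\bm$ above the sizes of the generators of $R$.
Then $x_{\bm}$ and some generator are prefixes of a common element, so $x_{\bm} \in R$ by (P).
\end{proof}

For $\theta \in \mathsf{R}(S)^{e}$, define $\widehat{\theta} \colon X \rightarrow X$ by
$$\widehat{\theta}(bx) = \theta(b)x \qquad (b \in \dom \theta,\ x \in X).$$
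Every tiling has a corner $b$ in $\dom \theta$, and replacing $b$ by a larger corner does not alter the value.
So $\widehat{\theta}$ is well-defined and locally basic.

\begin{theorem}\label{them:ideals}
If $S$ is aperiodic, then $\theta \mapsto \widehat{\theta}$ induces an isomorphism $\mathsf{R}(S)^{e}/{\approx} \rightarrow \mathscr{G}(S)$.
\end{theorem}
\begin{proof}
Let $\theta, \psi \in \mathsf{R}(S)^{e}$.
The domain of $\theta\psi$ is $\psi^{-1}(\ran \psi \cap \dom \theta)$, which is finitely generated by Lemma~\ref{lem:ideals}.
Any tiling $y$ can be written as $bx$, where $b \in \dom \psi$ is so large that the corner $\psi(b)$ of $\widehat{\psi}(y)$ lies in $\dom \theta$.
Hence $\dom(\theta\psi)$ is essential, and $\widehat{\theta}\,\widehat{\psi}(y) = \theta\psi(b)\,x$.
The same argument for $\psi^{-1}\theta^{-1}$ deals with the range.
So $\theta\psi \in \mathsf{R}(S)^{e}$ and $\widehat{\theta\psi} = \widehat{\theta}\,\widehat{\psi}$.
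In particular, $\widehat{\theta^{-1}}$ is inverse to $\widehat{\theta}$, and so $\widehat{\theta} \in \mathscr{G}(S)$.

Given $g \in \mathscr{G}(S)$, take $\theta$ from Proposition~\ref{prop:group} and extend it to a morphism $C_{\bm}S \rightarrow \theta(C_{\bm})S$ by $\theta(bs) = \theta(b)s$.
If $\theta(b)s = \theta(b')s'$, then $bsx = b's'x$ for any $x$, because $g$ is injective.
So $b = b'$, and then $s = s'$.
Thus $\theta$ is bijective.
Its domain and range are essential by Lemma~\ref{lem:ideals}, because $g$ is onto.
Hence $\theta \in \mathsf{R}(S)^{e}$ and $\widehat{\theta} = g$.

Finally, $\theta \approx \psi$ plainly implies $\widehat{\theta} = \widehat{\psi}$.
If $\widehat{\theta} = \widehat{\psi}$, then $\theta$ and $\psi$ agree wherever both are defined, by Lemma~\ref{lem:faithful}.
So $\theta\psi^{-1}\psi$ is a common restriction of them in $\mathsf{R}(S)^{e}$.
\end{proof}

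\section{The groupoid of $\mathscr{G}(S)$}

We prove part (3) of Theorem~\ref{them:one} using the standard construction of a groupoid of germs; compare \cite[Section~3]{Renault}.

For an injective locally basic map $f$, let $[f,y]$ be its germ at $y$ and put $Z(f) = \{[f,y] \colon y \in \dom f\}$.
By Lemma~\ref{lem:closure}, these germs form a groupoid $\mathcal{G}(S)$ with product $[f',f(y)][f,y] = [f'f,y]$.
The sets $Z(f)$ are a basis for a topology, as are the countably many sets $Z(ab^{-1})$.
The operations are continuous because $Z(f')Z(f) = Z(f'f)$ and $Z(f)^{-1} = Z(f^{-1})$.
The map $[f,y] \mapsto y$ is a homeomorphism from $Z(f)$ onto $\dom f$, and it identifies the space of identities with $X$.
So $\mathcal{G}(S)$ is a second-countable Boolean \'etale groupoid.

\begin{proposition}\label{prop:full}
The map $g \mapsto Z(g)$ is an isomorphism from $\mathscr{G}(S)$ to the topological full group of $\mathcal{G}(S)$.
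\end{proposition}
\begin{proof}
Each $Z(g)$ is an open bisection homeomorphic to $X$, and the map is an injective homomorphism.
An open bisection $B$ contains exactly one germ at each $y \in X$, and sending $y$ to the range of this germ defines a bijection $g$ of $X$.
Since $B$ is a union of sets $Z(ab^{-1})$, the map $g$ is locally basic and $B = Z(g)$.
\end{proof}

The {\em Kumjian--Pask groupoid} \cite[Definition~2.7]{KP} consists of the triples $(z, \bm - \bn, y)$ with $\sigma^{\bm}(z) = \sigma^{\bn}(y)$.
Equivalently, it is the union of the sets
$$Z(a,b) = \{(ax,\, d(a) - d(b),\, bx) \colon x \in X\},$$
which are a basis for its topology.
Its product is $(z',\bp,z)(z,\bq,y) = (z',\bp + \bq,y)$.

\begin{theorem}\label{them:kp}
If $S$ is aperiodic, then $[ab^{-1},bx] \mapsto (ax, d(a) - d(b), bx)$ is an isomorphism of topological groupoids from $\mathcal{G}(S)$ to the Kumjian--Pask groupoid.
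These groupoids are Hausdorff.
\end{theorem}
\begin{proof}
Refining a chart changes neither the germ nor the triple.
So, to compare two charts at the same point, we may take them to be $(a,b)$ and $(a',b)$ with $b$ as large as we please.
If the germs are equal then, for large $b$, we have $az = a'z$ for all $z \in X$, and so $a = a'$ by Lemma~\ref{lem:faithful}.
If the triples are equal, then $a$ and $a'$ are corners of the same size of one tiling, and again $a = a'$.
Thus the map is well-defined and injective.
It takes $Z(ab^{-1})$ onto $Z(a,b)$, so it is a homeomorphism.
It preserves products because two composable germs have charts of the form $(a',a)$ and $(a,b)$.
Finally, the triples form a Hausdorff space because their inclusion in $X \times \mathbb{Z}^{k} \times X$ is continuous.
\end{proof}

\section{The commutator subgroup of $\mathscr{G}(S)$}

In this section, we prove part (4) of Theorem~\ref{them:one}.
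Put $G = \mathscr{G}(S)$.

Let $U$ be a non-empty clopen set, and let $f_{1}, \ldots, f_{r} \colon U \rightarrow X$ be injective locally basic maps with pairwise disjoint images.
These images are clopen.
A permutation $\pi \in \Sym(r)$ therefore gives an element of $G$ that sends each $f_{i}(x)$ to $f_{\pi(i)}(x)$ and is trivial elsewhere.
This embeds $\Sym(r)$ in $G$, and we draw two conclusions.
\begin{itemize}
\item For $r = 3$, the {\em $3$-cycle} $f_{1}(x) \mapsto f_{2}(x) \mapsto f_{3}(x) \mapsto f_{1}(x)$ lies in $G'$, since $(1\,2\,3)$ is a commutator in $\Sym(3)$.
\item Taking the maps $x \mapsto a_{i}x$ onto four disjoint cylinders shows that $G'' \neq 1$, since $\Sym(4)'' \neq 1$.
\end{itemize}

\begin{lemma}\label{lem:split}
Let $g \in G$ and let $W$ be a non-empty open set.
Then there is $c \in G'$ such that each of $c$ and $c^{-1}g$ is trivial on some cylinder contained in $W$.
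\end{lemma}
\begin{proof}
If $g$ is trivial on $W$, take $c = 1$.
Otherwise, shrink $W$ so that $gW \cap W = \varnothing$, and choose disjoint cylinders $a_{1}X$, $a_{2}X$, $a_{3}X$ in $W$.
Let $c$ be the $3$-cycle
$$a_{1}x \mapsto g(a_{1}x) \mapsto a_{2}x \mapsto a_{1}x \qquad (x \in X).$$
Then $c^{-1}g$ is trivial on $a_{1}X$, and $c$ is trivial on $a_{3}X$.
\end{proof}

The next result is the heart of the paper.

\begin{proposition}\label{prop:key}
Let $G' \leq H \leq G$ and let $N$ be a non-trivial normal subgroup of $H$.
Then $H/N$ is abelian.
\end{proposition}
\begin{proof}
Choose $n \in N$ and a non-empty open set $W$ with $nW \cap W = \varnothing$.
Let $g,h \in H$. We show that they commute modulo $N$.

In the factorization $g = c \cdot c^{-1}g$ of Lemma~\ref{lem:split}, both factors lie in $H$, and it is enough to show that each commutes with $h$ modulo $N$.
So we may assume that $g$ is trivial on a cylinder $W_{1} \subseteq W$.
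Now factorize $h$ in the same way, with $W_{1}$ in place of $W$.
We may then assume that $g$ and $h$ are both trivial on a cylinder $V \subseteq W$.

Put $U = X \setminus V$ and choose disjoint cylinders $aX$ and $bX$ in $V$.
The $3$-cycle
$$t \colon x \mapsto ax \mapsto bx \mapsto x \qquad (x \in U)$$
lies in $H$ and satisfies $tU \subseteq W$.
Hence $m = t^{-1}nt$ lies in $N$ and satisfies $mU \cap U = \varnothing$.
Since $mgm^{-1}$ is trivial outside $mU$ and $h$ is trivial outside $U$, these two elements commute.
But $mgm^{-1}$ equals $g$ modulo $N$.
\end{proof}

\begin{theorem}\label{them:simple}
Every non-trivial subgroup of $G$ normalized by $G'$ contains $G'$.
In particular, $G'$ is a non-abelian simple group.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:key}, with $H = G$ and $N = G'' \neq 1$, gives $G' = G''$.
If $N \neq 1$ is normalized by $G'$, then the same proposition with $H = G'N$ gives $N \supseteq H' \supseteq G'' = G'$.
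\end{proof}

This completes the proof of Theorem~\ref{them:one}.
Part (1) is Lemma~\ref{lem:cantor} with Proposition~\ref{prop:group}, part (2) is Theorem~\ref{them:ideals}, part (3) is Proposition~\ref{prop:full} with Theorem~\ref{them:kp}, and part (4) is Theorem~\ref{them:simple}.

\section{Concluding remarks}

We end with three comments on the scope of the proof.

\begin{remark}
{\em Aperiodicity is used only in Theorems~\ref{them:ideals} and \ref{them:kp}.
Without it, the locally basic bijections of $X$ still form a countable topological full group with simple commutator subgroup.
Aperiodicity is what identifies this group with the one defined by right ideals, and the groupoid of germs with the Kumjian--Pask groupoid.}
\end{remark}

\begin{remark}
{\em Section~7 uses the monoid only to supply a copy $x \mapsto ax$ of $X$ inside each non-empty open set.
In an essentially principal, purely infinite, minimal \'etale groupoid over the Cantor space $X$, each non-empty open set contains the range of a compact-open local bisection with domain $X$ \cite[Proposition~4.11]{Matui}.
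Use these in place of the maps $x \mapsto ax$, and the maps induced by compact-open local bisections in place of locally basic maps.
Section~7 then becomes, without further change, a proof of \cite[Theorem~4.16]{Matui}.}
\end{remark}

\begin{remark}
{\em The longer arguments mentioned in the Introduction yield things that ours does not.
Those of \cite{LB, BEH, GR} apply to groups that need not be topological full groups, and \cite[Theorem~5.1]{GG} gives uniform simplicity.
Neither is needed for Theorem~\ref{them:one}.}
\end{remark}

\end{document}
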